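\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathrm{Sol}_3}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assertion}[theorem]{Assertion}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE Complete stable minimal surfaces in $\Sol$\\[0.2cm] that are not Killing graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnote[0]{\emph{Mathematics Subject Classification}: 53A10, 53C42, 49Q05.\\
\emph{Keywords}: Stable minimal surface, homogeneous three-manifold, Killing graph, area-minimizing surface.}

\begin{quote}
{\small\noindent{\bf Abstract}\hspace*{0.1cm}
We disprove the Stability Conjecture of Meeks, Mira, P\'erez and Ros, which predicts that a complete stable surface of critical constant mean curvature in a homogeneous manifold diffeomorphic to $\R^3$ is an entire Killing graph. For every left invariant metric on $\Sol$, where the critical mean curvature is zero, we construct: (1) an infinite dimensional family of properly embedded stable minimal planes on which the normal component of every non-zero Killing field changes sign; (2) connected area-minimizing surfaces of infinite genus; and (3) connected, properly embedded stable minimal surfaces that are not area-minimizing.}
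\end{quote}

\section{Introduction}

Let $X$ be a Lie group diffeomorphic to $\R^3$, with a left invariant metric. Its \emph{critical mean curvature} $H(X)$ is the infimum of $\max|H|$ over all closed immersed surfaces in $X$. It equals one half of the Cheeger constant of $X$, see \cite{MMPR1}. For example, $H(\mathbb H^3)=1$, while $H(X)=0$ for $\R^3$ and for all left invariant metrics on ${\rm Nil}_3$ and $\Sol$.

A two-sided surface $\Sigma$ of constant mean curvature in $X$, with unit normal $N$ and second fundamental form $\sigma$, is \emph{stable} if
\[
\int_\Sigma\big(|\sigma|^2+{\rm Ric}(N,N)\big)\phi^2\leq\int_\Sigma|\nabla\phi|^2
\qquad\text{for all }\phi\in C_c^\infty(\Sigma).
\]
If $K$ is a Killing field, then $\langle K,N\rangle$ is a Jacobi function. So $\Sigma$ is stable whenever it is a \emph{Killing multigraph}, i.e., transverse to some Killing field. If moreover $\Sigma$ meets each integral curve of that field exactly once, it is an \emph{entire Killing graph}. The following converse is Conjecture 15.27 in the survey \cite{MPT}.

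\medskip
{\bf Stability Conjecture (Meeks--Mira--P\'erez--Ros).} \emph{Every complete stable surface in $X$ of constant mean curvature $H(X)$ is an entire Killing graph.}
\medskip

The conjecture would force every such surface to be simply connected, since the Killing flow identifies $\Sigma\times\R$ with $X$. When $H(X)=0$ it would also force $\Sigma$ to be area-minimizing, since the translates of $\Sigma$ form a minimal foliation, whose unit normal defines a calibration.

The conjecture holds in $\R^3$, by do Carmo--Peng \cite{CP}, Fischer-Colbrie--Schoen \cite{FS} and Pogorelov \cite{Po}, and in $\mathbb H^3$, by da Silveira \cite{Sil}. In $\mathbb H^2\times\R$ and ${\rm Nil}_3$, complete vertical multigraphs of critical mean curvature are entire, by Hauswirth--Rosenberg--Spruck \cite{HRS} and Daniel--Hauswirth \cite{DH}; for parabolic stable surfaces in these spaces, see \cite{MaPR}. For general $X$, showing that certain stable limit surfaces are entire Killing graphs is a main step in the classification of constant mean curvature spheres \cite{MMPR2}. It was recently found that da Silveira's theorem does not extend to $\mathbb H^n$, $n\geq4$, see \cite{GMM,W}. To our knowledge, no counterexample to the conjecture was known.

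We will show that the conjecture and both of the above consequences are false. \emph{From now on, $X$ is the group $\Sol$ with an arbitrary left invariant metric.} Note that properly embedded surfaces in $X$ are complete.

\medskip
{\bf Theorem A.} \emph{There is a family of properly embedded stable minimal surfaces in $X$, diffeomorphic to $\R^2$ and depending on two functions of one variable, on which $\langle K,N\rangle$ changes sign for every Killing field $K\neq0$.}

\medskip
{\bf Theorem B.} \emph{There exist connected, properly embedded, area-minimizing surfaces of infinite genus in $X$.}

\medskip
{\bf Theorem C.} \emph{There exist connected, properly embedded, stable minimal surfaces in $X$ that are not area-minimizing.}
\medskip

In Section \ref{sec:2} we identify $X$ with a half-space of $\R^3$ in which all affine planes are minimal. Several of these surfaces are familiar examples for the standard metric, see \cite{DM}. Having all of them available gives a convex hull property, and allows us to use Rad\'o's classical argument \cite{Ra}.

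In Section \ref{sec:3} we prove Theorem A. The surfaces will be graphs along a family of parallel lines of the half-space which are not the orbits of a Killing field. To estimate their gradient we use the idea behind the multigraph theorem of G\'alvez, Mira and Tassi \cite{GMT}, which goes back to \cite{HRS}: if the tangent planes of graphs with bounded second fundamental form become vertical, then a whole vertical cylinder appears in the limit. Here that cylinder is an affine plane, and it is excluded by barriers. We are then able to prescribe two independent curves at infinity, and their shape rules out all Killing fields.

In Section \ref{sec:4} we prove Theorems B and C, by minimizing area in quotients of $X$ by horizontal lattices. The resulting surfaces are doubly periodic, like Scherk's surface. Doubly periodic minimal surfaces of Scherk type in $\Sol$ were constructed by Menezes \cite{Me} through reflection, and graphs with infinite boundary values were studied by Nguyen \cite{Ng}. What is new here is the stability of the whole periodic surface, and its minimizing property. To pass from the quotient to $X$ we use an intersection argument from the theory of plane-like minimizers, see \cite{CL}.

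Our constructions use that $\Sol$ expands one horizontal direction and contracts another. They do not decide whether the conjectured statement holds in ${\rm Nil}_3$ or in $\mathbb H^2\times\R$.

\section{An affine model for minimal surfaces in $\Sol$}\label{sec:2}

We view $\Sol$ as $\R^3$ with the product
\[
(x,y,z)(x',y',z')=(x+e^{-z}x',\,y+e^{z}y',\,z+z').
\]
Take as $z$-axis the one-parameter subgroup orthogonal to $\{z=0\}$. After rescaling the metric and the coordinates $x,y$, the metric becomes
\begin{equation}\label{metric}
Q(e^z dx,e^{-z}dy)+dz^2,
\end{equation}
where $Q$ is a positive definite quadratic form of determinant one. The standard metric corresponds to $Q(a,b)=a^2+b^2$. The volume element is $dx\,dy\,dz$, and the \emph{horizontal planes} $\{z=t\}$ have area element $dx\,dy$. The isometry group of $X$ has dimension three (see \cite{MP}), so its Killing fields are
\begin{equation}\label{killing}
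K=(a-cx)\,\partial_x+(b+cy)\,\partial_y+c\,\partial_z,\qquad a,b,c\in\R.
\end{equation}
The automorphism $\iota(x,y,z)=(y,x,-z)$ carries \eqref{metric} to another metric of the same form.

We recall a standard compactness result. It follows from the curvature estimate for stable surfaces \cite{Sc,RST} and the uniform graph lemma \cite[Proposition 2.3]{RST}; see \cite[Theorem 2.1]{GMT} for the limiting argument.

\begin{theorem}\label{compact}
\begin{enumerate}
\item There is $\delta>0$ such that, in any complete stable minimal surface in $X$, each intrinsic ball of radius $\delta$ is contained in an open topological disk of the surface.
\item Let $S_n$ be stable minimal surfaces in $X$, and let $o_n\in S_n$ converge to $o\in X$, with $d_{S_n}(o_n,\partial S_n)\to\infty$. Then a subsequence of the pointed surfaces $(S_n,o_n)$ converges smoothly on compact sets to a complete, connected, immersed minimal surface through $o$.
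\end{enumerate}
\end{theorem}

Consider now the coordinates
\[
(x,v,s)=(x,\,ye^{-z},\,e^{-z}),
\]
which identify $X$ with the half-space $\{s>0\}$. The word \emph{affine} will always refer to these coordinates. The forms
\[
\omega_1=e^zdx=\frac{dx}{s},\qquad \omega_2=e^{-z}dy=dv-v\frac{ds}{s},\qquad \omega_3=-dz=\frac{ds}{s}
\]
are left invariant. Let $\Phi(p,q)$ be the norm of $\omega_2-p\,\omega_1-q\,\omega_3$. It is a smooth function on $\R^2$ with positive definite Hessian, being the restriction of a Euclidean norm to a plane that misses the origin.

\begin{lemma}\label{planes}
The graph $v=w(x,s)$ is minimal in $X$ if and only if
\begin{equation}\label{pde}
\mathcal M[w]:=\Phi_{pp}\,w_{xx}+2\Phi_{pq}\,w_{xs}+\Phi_{qq}\,w_{ss}=0,
\end{equation}
where the coefficients are evaluated at $(p,q)=(sw_x,\,sw_s-w)$. In particular, every affine plane is minimal.
\end{lemma}

\begin{proof}
On the graph, $\omega_2=p\,\omega_1+q\,\omega_3$. So its area element is $s^{-2}\Phi(p,q)\,dx\,ds$, and the first variation of area in the direction of a test function $\phi$ is
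\[
\int\big(\Phi_p\,(\phi/s)_x+\Phi_q\,(\phi/s)_s\big)\,dx\,ds .
\]
Thus the minimal surface equation is $(\Phi_p)_x+(\Phi_q)_s=0$. Since $p_x=sw_{xx}$, $p_s+q_x=2sw_{xs}$ and $q_s=sw_{ss}$, this is \eqref{pde}. Affine functions solve it, and the planes parallel to the $v$-axis are minimal by continuity.
\end{proof}

\begin{lemma}\label{affine}
Let $S$ be a connected immersed minimal surface in $X$, and let $\ell$ be an affine function that is not constant on $S$. Then $\ell|_S$ has no interior local extrema. Each interior critical point $o$ is isolated, has negative index, and is surrounded by at least four sectors on which $\ell-\ell(o)$ has alternating signs.
\end{lemma}

\begin{proof}
Let $n=\nabla\ell/|\nabla\ell|$, computed in $X$. The level sets of $\ell$ are minimal, so $\Delta\ell=\nabla^2\ell(n,n)$. As $S$ is minimal too,
\[
\Delta_S\ell=\Delta\ell-\nabla^2\ell(N,N)=\nabla^2\ell(n-N,n+N).
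\]
Since $|n-N|\,|n+N|=2|\nabla^S\ell|/|\nabla\ell|$, we have locally $|\Delta_S\ell|\leq C|\nabla^S\ell|$. By the Hartman--Wintner theorem \cite{HW}, in a conformal parameter $\zeta$ centered at a critical point we have $\ell_\zeta=c\,\zeta^k+o(|\zeta|^k)$, with $c\neq0$ and $k\geq1$. All the statements follow from this expansion.
\end{proof}

\section{Stable planes with prescribed behavior at infinity}\label{sec:3}

In this section we write
\[
\xi=x-v,\qquad\eta=x+v,
\]
and consider graphs $\eta=h(\xi,s)$ over the half-plane $\mathcal H=\{(\xi,s):s>0\}$. Let $\alpha,\beta\in C_c^\infty(\R)$ satisfy
\begin{equation}\label{data}
\min\alpha'>-1,\quad\min\beta'>-1,\qquad\max\alpha'>1,\quad\max\beta'>1,
\end{equation}
and let $\Sigma_0(\alpha,\beta)$ be the auxiliary graph
\[
\eta=\alpha(\xi)+s\,\beta(-\xi/s).
\]
The automorphism $\iota$ is given by
\begin{equation}\label{swap}
\iota(\xi,\eta,s)=(-\xi/s,\ \eta/s,\ 1/s),
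\end{equation}
and so it takes $\Sigma_0(\alpha,\beta)$ to $\Sigma_0(\beta,\alpha)$.

By the \emph{upper boundary} of a surface we mean the set of its limit points in the plane $\{s=0\}$. The next result contains Theorem A.

\begin{theorem}\label{main}
For any $\alpha,\beta$ as in \eqref{data} there is $h\in C^\infty(\mathcal H)$ whose graph $\Sigma$ is a properly embedded stable minimal surface in $X$ with the following properties:
\begin{enumerate}
\item The upper boundaries of $\Sigma$ and $\iota(\Sigma)$ are the curves $\eta=\alpha(\xi)$ and $\eta=\beta(\xi)$, respectively.
\item For every Killing field $K\neq0$, the function $\langle K,N\rangle$ takes both signs on $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Exhaust $\mathcal H$ by open round disks $D_n$ with $\overline{D_n}\subset\mathcal H$, and let $\Gamma_n$ be the Jordan curve of $\Sigma_0(\alpha,\beta)$ that lies over $\partial D_n$. By Morrey \cite{Mo}, $\Gamma_n$ bounds a least-area disk $\psi_n:\overline{\mathbb D}\to X$, which maps $\partial\mathbb D$ homeomorphically onto $\Gamma_n$. By Gulliver \cite{Gu}, $\psi_n$ is an immersion on $\mathbb D$. We denote this stable minimal surface by $S_n$.

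Let $c_0=\max\{\|\alpha\|_\infty,\|\beta\|_\infty\}$. The affine functions $\pm\eta-c_0(1+s)$ are non-positive on $\Gamma_n$. Hence, by Lemma \ref{affine},
\begin{equation}\label{height}
|\eta|\leq c_0(1+s)\qquad\text{on }S_n.
\end{equation}

\begin{assertion}\label{ass:1}
$S_n$ is the graph of a function $h_n\in C^\infty(D_n)\cap C^0(\overline{D_n})$.
\end{assertion}

\begin{proof}
We follow Rad\'o's argument. Let $\ell$ be a non-constant affine function of $(\xi,s)$, and suppose that $u=\ell\circ\psi_n$ has a critical point $o\in\mathbb D$. We may assume $u(o)=0$. By Lemma \ref{affine}, every component of $\{u>0\}$ or $\{u<0\}$ in $\overline{\mathbb D}$ meets $\partial\mathbb D$. Each of these two sets meets $\partial\mathbb D$ in a single arc, because $\partial D_n$ is a circle. So both sets are connected. Joining two positive sectors at $o$ inside $\{u>0\}$, we obtain a Jordan curve through $o$ that separates two negative sectors, a contradiction.

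Therefore $(\xi,s)\circ\psi_n$ is a local diffeomorphism on $\mathbb D$. It maps $\mathbb D$ into $D_n$, again by Lemma \ref{affine}, and $\partial\mathbb D$ onto $\partial D_n$. So it is a proper local diffeomorphism from $\mathbb D$ to $D_n$, and thus a diffeomorphism.
\end{proof}

\begin{assertion}\label{ass:2}
On each compact subset of $\mathcal H$, the gradients of the $h_n$ are uniformly bounded for large $n$.
\end{assertion}

\begin{proof}
Suppose not. By \eqref{height}, after passing to a subsequence there are points $o_n\in S_n$ converging to some $o\in X$, whose tangent planes converge to a plane that contains the $\eta$-direction. This plane is a level set of a non-constant affine function $\ell$ of $(\xi,s)$. The curves $\Gamma_n$ leave every compact set of $X$. So Theorem \ref{compact} gives a complete connected limit surface $S$ through $o$. It satisfies \eqref{height}, and $o$ is a critical point of $\ell|_S$.

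If $\ell|_S$ were not constant, this critical point would be isolated and of non-zero index, by Lemma \ref{affine}. Then $\ell|_{S_n}$ would have a critical point near $o_n$ for large $n$, contradicting Assertion \ref{ass:1}. Hence $S$ lies in the connected surface $\{\ell=\ell(o)\}\subset X$, and covers it by completeness. In particular, $S$ contains the whole line through $o$ in the $\eta$-direction. This contradicts \eqref{height}.
\end{proof}

By \eqref{height}, Assertion \ref{ass:2} and elliptic estimates, a subsequence of $\{h_n\}$ converges smoothly on compact sets to some $h\in C^\infty(\mathcal H)$. Its graph $\Sigma$ is minimal and satisfies \eqref{height}. It is stable, as a smooth limit of stable surfaces. It is properly embedded, because $(\xi,s,\eta)$ identifies $X$ with $\mathcal H\times\R$.

We next study $\Sigma$ near $\{s=0\}$. The function $G(x,v)=x+v-\alpha(x-v)$ satisfies $G_v\geq m:=1+\min\alpha'>0$. So the curve $\eta=\alpha(\xi)$ is the graph $v=f(x)$ of a smooth function on $\R$, with $f'=(\alpha'-1)/(\alpha'+1)$. By \eqref{data},
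\begin{equation}\label{slope}
f'(x)=-1\ \text{ for large }|x|,\qquad f'>0\ \text{ at some point}.
\end{equation}
Also, $|v-f(x)|\leq|G(x,v)|/m$. Thus, for $c_1=3c_0/m$,
\begin{equation}\label{rough}
|v-f(x)|\leq c_1s\ \text{ on }\Gamma_n,\qquad |v-f(x)|\leq c_1\ \text{ on }S_n\cap\{s\leq1\}.
\end{equation}

\begin{assertion}\label{ass:3}
For each compact interval $I$ there exist $s_0,\kappa>0$ such that
\[
|v-f(x)|\leq\kappa s\qquad\text{on }S_n\cap\{x\in I,\ s\leq s_0\},\ \text{ for all }n.
\]
\end{assertion}

\begin{proof}
For $\mu\geq1$ to be chosen, set $s_0=\mu^{-1/2}$ and $\kappa=(c_1+1)\mu^{1/2}$. Given $x_0\in I$ and $t\in[0,c_1]$, define
\[
w_t(x,s)=f(x)+c_1(x-x_0)^2+\kappa s-\mu s^2+t
\]
on $R=\{|x-x_0|\leq1,\ 0<s\leq s_0\}$. For this function,
\[
p=s\big(f'(x)+2c_1(x-x_0)\big),\qquad q=-f(x)-c_1(x-x_0)^2-\mu s^2-t .
\]
Since $\mu s^2\leq1$, the point $(p,q)$ stays in a compact set that does not depend on $\mu$, $x_0$ or $t$. So we can fix $\mu$ large enough that, in all cases,
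\[
\mathcal M[w_t]=(f''+2c_1)\Phi_{pp}-2\mu\,\Phi_{qq}<0\qquad\text{on }R.
\]

Suppose that $v-w_0(x,s)$ has a positive maximum $t$ on the compact set $S_n\cap\{(x,s)\in R\}$. Note that $\kappa s-\mu s^2\geq c_1s/s_0\geq c_1s$ on $R$. Hence \eqref{rough} shows that $t\leq c_1$, and that the maximum is not attained on $\Gamma_n$, on $\{|x-x_0|=1\}$ or on $\{s=s_0\}$. Around a maximum point, $S_n$ is therefore a graph $v=w(x,s)$ that touches the graph of $w_t$ from below. At that point $0=\mathcal M[w]\leq\mathcal M[w_t]<0$, which is absurd.

So $v\leq w_0$, and taking $x=x_0$ gives the upper bound. The lower bound follows in the same way from the functions $2f-w_t$, taking $\mu$ large enough for both families.
\end{proof}

The estimate of Assertion \ref{ass:3} passes to $\Sigma$. Let $U=\{\eta\geq h(\xi,s)\}$. The set
\[
\{x\in I,\ s<s_0,\ v>f(x)+\kappa s\}
\]
is connected and misses $\Sigma$, and by \eqref{height} it meets $U$. So it lies in $U$. Likewise, the corresponding set with $v<f(x)-\kappa s$ is disjoint from $U$. Consequently:
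\begin{itemize}
\item[$(*)$] \emph{The points of $X$ sufficiently close to $(x,v,0)$ lie in $U$ if $v>f(x)$, and lie outside $U$ if $v<f(x)$.}
\end{itemize}
In particular, the upper boundary of $\Sigma$ is exactly the curve $v=f(x)$. By \eqref{swap}, the surfaces $\iota(S_n)$ satisfy \eqref{height} and have boundary in $\Sigma_0(\beta,\alpha)$. They are minimal for a metric of the form \eqref{metric}. So Assertion \ref{ass:3} and $(*)$ also hold for $\iota(S_n)$ and $\iota(U)$, with $\beta$ in place of $\alpha$. This proves (1).

To prove (2), let $K$ be as in \eqref{killing}, and suppose that $\langle K,N\rangle$ does not change sign. Replacing $K$ by $-K$ if necessary, $K$ never points out of $U$ along $\Sigma=\partial U$. Then its flow satisfies $\varphi_t(U)\subset U$ for $t\geq0$. In the affine coordinates,
\[
K=(a-cx)\,\partial_x+bs\,\partial_v-cs\,\partial_s .
\]
So the flow extends smoothly to $\{s=0\}$, where $\varphi_t(x,v,0)=(x_t,v,0)$ with $\dot x_t=a-cx_t$.

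If $v>f(x)$, then $(x,v,s)\in U$ for small $s$, and so $\varphi_t(x,v,s)\in U$ for $t\geq 0$. Letting $s\to0$, we get from $(*)$ that $v\geq f(x_t)$. Hence $f(x_t)\leq f(x)$ for $t\geq0$, and so
\[
(a-cx)f'(x)\leq0\qquad\text{for all }x\in\R .
\]
The first condition in \eqref{slope} gives $c=0$ and $a\geq0$. The second one then gives $a=0$. The same argument for $\iota(U)$ and $\iota_*K$, whose coefficients are $(b,a,-c)$, gives $b=0$. So $K=0$, and Theorem \ref{main} is proved.
\end{proof}

\section{Doubly periodic stable surfaces and area minimization}\label{sec:4}

An oriented surface is \emph{area-minimizing} if each of its compact subdomains has least area among integral currents with the same boundary. We write $P(E)$ for the perimeter of a set $E$, and $P(E;\Omega)$ for its perimeter in an open set $\Omega$. We will use the following classical facts in Riemannian three-manifolds, see \cite{Gi,Sim}.
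\begin{itemize}
\item A set that minimizes perimeter in small balls has a smooth, properly embedded minimal boundary.
\item Sets that minimize perimeter under compactly supported changes form a compact class in $L^1_{\rm loc}$. They and their complements satisfy locally uniform lower density bounds at boundary points. In particular, limits of boundary points are boundary points.
\item Each boundary component of such a set in $X$ is area-minimizing. Conversely, each side of a connected, properly embedded area-minimizing surface in $X$ minimizes perimeter.
\end{itemize}

For $L>0$, the lattice $\Lambda_L=L\Z^2\times\{0\}$ acts isometrically on $X$, by translations in $(x,y)$. We let
\[
M_L=X/\Lambda_L=T_L\times\R,\qquad T_L=\R^2/L\Z^2 .
\]
The \emph{horizontal tori} $T_L\times\{t\}$ are minimal and have area $L^2$. We say that $S\subset M_L$ is \emph{admissible} if it is a connected, properly embedded, two-sided stable minimal surface of finite area, and is not a horizontal torus.

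\begin{lemma}\label{topology}
Let $S\subset M_L$ be admissible, and let $\Sigma$ be its preimage in $X$. Then:
\begin{enumerate}
\item $S$ meets every horizontal torus, and ${\rm Area}(S)\geq c_2\min\{1,L\}$, where $c_2>0$ depends only on $X$.
\item $\Sigma$ is connected, properly embedded and stable, and has infinite genus. Its two sides are $\Lambda_L$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $z$ is proper on $S$. If it were bounded above or below, it would attain an extremum, and $S$ would be a horizontal torus by Lemma \ref{affine}. So $z(S)=\R$. Stability passes to coverings \cite{FS}, and thus $\Sigma$ is stable.

Let $t$ be a regular value of $z|_S$, and let $\gamma$ be a component of $S\cap\{z=t\}$. Suppose that $\gamma$ is contractible in $M_L$, and shorter than the constant $\delta$ of Theorem \ref{compact}. Then it lifts to a Jordan curve that bounds a compact disk in $\Sigma$. On this disk $z$ has an interior extremum, which is impossible. On the other hand, if $\gamma$ has class $(i,j)\in\Z^2=\pi_1(M_L)$, then \eqref{metric} gives
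\begin{equation}\label{length}
{\rm length}(\gamma)\geq c_3L\big(|i|e^{t}+|j|e^{-t}\big),
\end{equation}
with $c_3=c_3(X)>0$. By the coarea formula,
\begin{equation}\label{coarea}
\int_\R{\rm length}(S\cap\{z=t\})\,dt\leq{\rm Area}(S)<\infty .
\end{equation}
Considering only $|t|\leq1$, we obtain the area bound in (1).

By \eqref{coarea}, there are arbitrarily large regular values $t$ whose level set has length less than $\delta$. Its components are non-contractible simple curves in a torus. By \eqref{length}, they have class $(0,\pm1)$ when $t$ is large enough. Let $\gamma^+$ be one of them. Similarly, at some negative height $S$ contains a simple closed curve $\gamma^-$ of class $(\pm1,0)$. Hence $\pi_1(S)\to\pi_1(M_L)$ is onto, and $\Sigma$ is connected. So $\Sigma$ separates $X$ into two components. They are $\Lambda_L$-invariant, since $\Lambda_L$ preserves the unit normal of $\Sigma$.

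Finally, join $\gamma^+$ to $\gamma^-$ by an embedded arc $\tau\subset S$ that meets them only at its endpoints. The preimages of $\gamma^+$ and $\gamma^-$ consist of pairwise disjoint lines $\gamma^+_i$ and $\gamma^-_j$, with $i,j\in\Z$. Each $\gamma_i^+$ is invariant under $(0,L,0)$, and each $\gamma_j^-$ under $(L,0,0)$. The lifts of $\tau$ are then pairwise disjoint arcs $\tau_{ij}$, joining $\gamma^+_i$ to $\gamma^-_j$ for every pair $(i,j)$. Taking $1\leq i,j\leq3$, we find in $\Sigma$ a finite graph that contracts onto the complete bipartite graph $K_{3,3}$. So some compact subdomain of $\Sigma$ is not planar. It has infinitely many disjoint translates in $\Sigma$, and therefore $\Sigma$ has infinite genus.
\end{proof}

We now introduce the variational problem. For $E\subset M_L$ of finite perimeter, let $E_t\subset T_L$ be its slice at height $t$, and let $|\cdot|$ denote the measure $dx\,dy$ on $T_L$. The projection $M_L\to T_L$ does not increase area, so for almost all $t<t'$,
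\begin{equation}\label{slices}
|E_t\sd E_{t'}|\leq P(E;\{t<z<t'\}).
\end{equation}
Thus, omitting a null set of heights, $E_t$ converges in $L^1(T_L)$ to sets $E^\pm$ as $t\to\pm\infty$. Given measurable sets $A,B\subset T_L$, define
\[
J_{A,B}(E)=P(E)+|E^+\sd A|+|E^-\sd B| .
\]

\begin{lemma}\label{minimizers}
The functional $J=J_{A,B}$ is lower semicontinuous in $L^1_{\rm loc}(M_L)$, and its sublevel sets are compact. In particular, it has a minimizer. The preimage in $X$ of any minimizer minimizes perimeter under compactly supported changes.
\end{lemma}

\begin{proof}
By \eqref{slices}, outside a null set of values $t>0$ the quantity
\[
J^t(E)=P(E;\{|z|<t\})+|E_t\sd A|+|E_{-t}\sd B|
\]
is non-decreasing, with limit $J(E)$. If $E_k\to E$ in $L^1_{\rm loc}$, then almost all slices converge along a subsequence, which can be chosen to realize $\liminf J(E_k)$. So $J^t(E)\leq\liminf J(E_k)$ for almost every $t$. This proves semicontinuity. Compactness then follows from the usual compactness theorem for sets of bounded perimeter.

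For $k\in\mathbb N$, let $J_k$ be the functional on $M_{kL}$ defined by the preimages of $A$ and $B$. It satisfies
\[
J_k(F\cap G)+J_k(F\cup G)\leq J_k(F)+J_k(G),
\]
because the perimeter does, and the other two terms give equality. So the intersection of two minimizers of $J_k$ is a minimizer. Intersecting the $k^2$ translates of a minimizer under $\Lambda_L/\Lambda_{kL}$, we get one that is $\Lambda_L$-invariant. Hence $\min J_k=k^2\min J$, and every minimizer of $J$ lifts to a minimizer of $J_k$. Any bounded open set of $X$ projects injectively to $M_{kL}$ for large $k$, and the last statement follows.
\end{proof}

The next result, together with Lemma \ref{topology}, proves Theorem B.

\begin{theorem}\label{large}
For all sufficiently large $L$ there is an admissible surface in $M_L$ whose preimage in $X$ is area-minimizing. For the standard metric, any $L>8$ will do.
\end{theorem}

\begin{proof}
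Let $A=\{0<x<L/2\}$, $B=\{0<y<L/2\}$ and $J=J_{A,B}$. Then $J(\emptyset)=J(M_L)=L^2$. Consider the competitor
\[
F=\big(A\times[0,\infty)\big)\cup\big(B\times(-\infty,0)\big).
\]
Its boundary consists of the horizontal set $(A\sd B)\times\{0\}$, of area $L^2/2$, and of four walls. The two upper walls lie in $\{x=0\}$ and $\{x=L/2\}$, and each has area
\[
L\,Q(0,1)^{1/2}\int_0^\infty e^{-z}\,dz=L\,Q(0,1)^{1/2}.
\]
Similarly, each lower wall has area $L\,Q(1,0)^{1/2}$. So
\[
J(F)=\tfrac12L^2+2L\big(Q(1,0)^{1/2}+Q(0,1)^{1/2}\big).
\]
This is less than $L^2$ for large $L$, and for $L>8$ in the standard case.

For such $L$, a minimizer $E$ of $J$ has non-empty boundary, of area less than $L^2$. Hence no component of $\partial E$ is a horizontal torus, and all of them are admissible. Their preimages are area-minimizing by Lemma \ref{minimizers}.
\end{proof}

To obtain Theorem C, we show that area-minimizing examples cease to exist below a certain period, while stable ones persist.

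\begin{theorem}\label{small}
Let $\mathcal L$ be the set of all $L>0$ for which some admissible surface in $M_L$ has an area-minimizing preimage in $X$. Then $\mathcal L$ has a minimum $L_0>0$, and $M_L$ contains an admissible surface for some $L<L_0$. The preimage of that surface is connected, properly embedded and stable, but not area-minimizing.
\end{theorem}

\begin{proof}
By Theorem \ref{large}, $\mathcal L\neq\emptyset$. Take $L\in\mathcal L$ and a corresponding admissible surface $S$. By Lemma \ref{topology}, $S$ separates $M_L$. Let $E$ be one of its sides.

\begin{assertion}\label{ass:4}
$E$ minimizes $J_{E^+,E^-}$, and $|E^+\sd E^-|<P(E)\leq L^2$.
\end{assertion}

\begin{proof}
Let $G\subset M_L$ have finite perimeter. Inside the box $(0,kL)^2\times(-t,t)\subset X$, replace the preimage of $E$ by that of $G$. This does not decrease perimeter, and the lateral faces of the box have area $O(k)$. Dividing by $k^2$ and letting $k\to\infty$, we get for almost every $t$ that
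\[
P(E;\{|z|<t\})\leq P(G;\{|z|<t\})+|G_t\sd E_t|+|G_{-t}\sd E_{-t}| .
\]
Letting $t\to\infty$ gives $P(E)\leq J_{E^+,E^-}(G)$. The values of this functional at $\emptyset$ and $M_L$ add up to $2L^2$, so $P(E)\leq L^2$. Finally,
\[
|E^+\sd E^-|\leq\int_S|\langle N,\partial_z\rangle|<P(E),
\]
because $S$ is not horizontal.
\end{proof}

By Assertion \ref{ass:4} and Lemma \ref{topology}, $c_2\min\{1,L\}\leq L^2$ for all $L\in\mathcal L$. So $L_0:=\inf\mathcal L$ is positive.

Take $L_k\in\mathcal L$ converging to $L_0$, with corresponding sets $E_k$. A subsequence of their preimages in $X$ converges to a $\Lambda_{L_0}$-invariant perimeter minimizer, whose quotient has perimeter at most $L_0^2$. The boundary of this quotient meets every horizontal torus, because each $\partial E_k$ does. At most one of its components is a horizontal torus, and so some component is admissible. Thus $L_0\in\mathcal L$.

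From now on, $E\subset M_{L_0}$ is a set as in Assertion \ref{ass:4}. We write $A=E^+$, $B=E^-$ and $J=J_{A,B}$. For a subset $G$ of any $M_L$, let
\[
\nu(G)=\frac{{\rm Vol}(G\cap\{|z|<1\})}{2L^2}\in[0,1].
\]

\begin{assertion}\label{ass:5}
There is $\theta>0$ such that every minimizer $G$ of $J$ other than $\emptyset$ and $M_{L_0}$ satisfies $2\theta\leq\nu(G)\leq1-2\theta$, and has only admissible boundary components.
\end{assertion}

\begin{proof}
We have $J(G)=P(E)\leq L_0^2$. If a component of $\partial G$ were a horizontal torus, it would be all of $\partial G$, and we would have $G^+=A$ and $G^-=B$. Then $|A\sd B|=L_0^2$, contrary to Assertion \ref{ass:4}. So all components are admissible. By Lemma \ref{topology}, $\partial G$ meets the compact torus $\{z=0\}$. The density bounds for $G$ and its complement at an intersection point give $\theta$.
\end{proof}

For $0<\lambda<1$, consider the diffeomorphism
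\[
\rho_\lambda:M_{L_0}\to M_{\lambda L_0},\qquad\rho_\lambda(x,y,z)=(\lambda x,\lambda y,z).
\]
It preserves $\nu$, and it multiplies areas by a factor between $\lambda^2$ and $\lambda$. The constraint
\begin{equation}\label{constraint}
\theta\leq\nu\leq1-\theta
\end{equation}
is closed in $L^1_{\rm loc}$, and $\rho_\lambda(E)$ satisfies it. So, by Lemma \ref{minimizers}, there is a set $G_\lambda\subset M_{\lambda L_0}$ that minimizes $J_{\lambda A,\lambda B}$ subject to \eqref{constraint}. Moreover,
\[
J\big(\rho_\lambda^{-1}(G_\lambda)\big)\leq\lambda^{-2}J_{\lambda A,\lambda B}(G_\lambda)
\leq\lambda^{-2}J_{\lambda A,\lambda B}\big(\rho_\lambda(E)\big)\leq\lambda^{-1}J(E).
\]
Hence, along a sequence $\lambda_k\nearrow1$, the sets $\rho_{\lambda_k}^{-1}(G_{\lambda_k})$ converge to a minimizer $G$ of $J$ that satisfies \eqref{constraint}. By Assertion \ref{ass:5}, $2\theta\leq\nu(G)\leq1-2\theta$.

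Thus, for large $k$, both inequalities in \eqref{constraint} are strict for $G_{\lambda_k}$. They are then preserved by changes in small balls, and by small compactly supported deformations. It follows that $\partial G_{\lambda_k}$ is a smooth, properly embedded, two-sided stable minimal surface of finite area.

Suppose that, for infinitely many $k$, all its components are horizontal tori. Then the characteristic functions of these sets depend only on $z$, and so does that of $G$. This contradicts Assertion \ref{ass:5}. Therefore, for large $k$, $M_{\lambda_kL_0}$ contains an admissible surface. Its preimage in $X$ is connected, properly embedded and stable by Lemma \ref{topology}. It is not area-minimizing, because $\lambda_kL_0<L_0$. This proves Theorem \ref{small}, and with it Theorem C.
\end{proof}

\end{document}
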